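\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{recoll}[thm]{Recollection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMgm}{\mathrm{DM}_{\mathrm{gm}}}
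\newcommand{\DN}{\mathrm{DN}}
\newcommand{\DNgm}{\mathrm{DN}_{\mathrm{gm}}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\Mord}{\mathcal{M}_{\mathrm{ord}}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\nscr}{\mathscr{N}}
\newcommand{\nbar}{\overline{\mathscr{N}}}
\newcommand{\rB}{\rho_{\mathrm{B}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}

\title{A direct construction of integral Nori motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruimy and Tubach proved that modules over the Nori algebra in \'etale motives
form a theory of motivic sheaves with integral coefficients: they have the six
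operations, a t-structure and arc-descent, and the geometric ones form the
derived category of the heart. We give a short proof which uses neither
perverse Nori motives nor motivic Galois groups. Truncations are built from
Nori motives over the base field, by means of Deligne's semisimplicity theorem
and a separability idempotent. One induction then identifies the derived
category of the heart and shows that the Nori algebra is stable under field
extensions.
\end{abstract}

\tableofcontents

\section*{Introduction}

\'Etale motives have the six operations, but they are not known to have a
motivic t-structure. Nori motives form an abelian category, but their definition
provides no operations. One can hope to get both features by representing the
cohomology of Nori motives by an algebra in \'etale motives and passing to
modules. The operations are then inherited, and the problem is to truncate a
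module. In this paper we show that the truncations can be written down directly.

\medskip
\textbf{Motives over a field.}
Let $k$ be a subfield of $\C$ and let $\mcal(k)$ be Nori's abelian category of
motives with integral coefficients. By work of Nori, Harrer and
Choudhury--Gallauer \cite{Har,CG}, the Betti realisation of \'etale motives lifts
to a symmetric monoidal functor
\[\rho'_k\colon \DM(k)\to\D(\Ind\mcal(k)).\]
Its right adjoint sends the unit to a commutative algebra $\nscr_k$, the
\emph{Nori algebra}. For a $\Q$-scheme $X$, let $\DN(X)$ be the
$\infty$-category of modules in $\DM(X)$ over the pullback of $\nscr_\Q$. Let
$\rho\colon\DM(X)\to\DN(X)$ be the free module functor, and let $\DNgm(X)$ be
the thick subcategory generated by the images of geometric motives.

\medskip
\textbf{Integral Nori motivic sheaves.}
The following statement collects the main results of \cite[\S\S2--4]{RT} on
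these categories.

\begin{mainthm}[Ruimy--Tubach]
Let $X$ range over qcqs $\Q$-schemes of finite dimension.
\begin{enumerate}
\item For subfields $k\subset K$ of $\C$, the natural map
$(\nscr_k)|_K\to\nscr_K$ is an equivalence, and $\rho'_k$ induces an equivalence
$\DNgm(k)\simeq\D^b(\mcal(k))$.
\item The categories $\DN(X)$ have the six operations. The functor $\rho$
commutes with $f^*$, $f_*$ and $\otimes$, with $f_!$ and $f^!$ for $f$ of finite
presentation,\footnote{The wording in \cite{RT} is ``finite type'', which is the
same over Noetherian schemes. In general we read it as finite presentation: if
$i$ is a closed immersion whose complement is not quasi-compact, then $i_*\un$ is
not geometric.} and with $\iHom(P,-)$ for $P$ geometric. The functor $\DNgm$ is
finitary and consists of the constructible objects. It is stable under the six
operations for morphisms of finite type between quasi-excellent schemes.
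\item There is a t-structure on $\DN(X)$ which restricts to a bounded
t-structure on $\DNgm(X)$. On $\DNgm$, pullbacks are t-exact, and the $\ell$-adic
realisations are t-exact and jointly conservative. If $X$ is of finite type over
a subfield of $\C$, the Betti realisation is t-exact and conservative on
$\DNgm(X)$.
\item If $\Mord(X)$ is the heart of $\DNgm(X)$, then
$\D^b(\Mord(X))\to\DNgm(X)$ is an equivalence.
\item The functor $\DNgm$ satisfies arc-hyperdescent.
\end{enumerate}
\end{mainthm}

\textbf{Earlier proofs.}
The proof in \cite{RT} starts from the rational theory. That theory consists of
the four operations on perverse Nori motives of Ivorra and Morel \cite{IM}, the
tensor product of Terenzi \cite{Ter}, and Tubach's $\infty$-categorical
enhancement and description by modules \cite{Tub}. To use it, one must identify
two realisation functors over a field. This is done with an $\infty$-categorical
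Tannakian formalism and the isomorphism of motivic Galois groups of \cite{CG}.
The t-structure then comes from Vaish's punctual gluing, together with Ayoub's
description of sheaves of geometric origin \cite{AyoAnab}.

There is a second approach, due to Ayoub \cite{AyoAnab}, by homotopy fixed points
of the motivic Galois group. Jacobsen and Terenzi \cite{JT} compared it with
\cite{IM} for rational coefficients. Another definition of the Nori algebra is
indicated in \cite{RTW}.

\medskip
\textbf{The proof given here.}
We use none of these theories. Our inputs are the general properties of \'etale
motives, Nori's category with its realisation $\rho'_k$, and two semisimplicity
statements from Hodge theory. For part (5) we add the descent and excision
theorems of \cite{BM,EHIK}. The argument has two main steps.

The first step is the construction of truncations. For $M$ and $N$ on a
$k$-variety, the complex $\mathrm{RHom}$ of their Betti realisations underlies a
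complex of Nori motives over $k$. This gives the orthogonality axiom at once.
Suppose that $S$ realises to a semisimple local system and that $M$ realises in
degrees $\geqslant0$. Then $V=\Hom(S,\HH^0M)$ and $E=\End(S)$, computed on
realisations, are Nori motives over $k$. The separability idempotent of $E_\Q$ is
defined by the trace form, so it is motivic. It cuts $V\otimes_ES$ out of
$V\otimes S$, and this object maps injectively to $\HH^0M$. We can thus remove
the lowest cohomology of $M$ piece by piece. The weak Lefschetz theorem supplies
enough objects $S$.

The second step is an effaceability argument. We run it in the subcategory of the
heart formed by the subquotients of the objects $\HH^0(\rho P)$. It shows that
this subcategory is the whole heart, and it proves (4) at the same time. The
invariance of $\nscr_k$ under field extensions then follows from Nori's universal
property.

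\medskip
\textbf{Sources and scope.}
The reduction to generic smooth projective families, followed by Deligne's
semisimplicity theorem, is the way Ayoub treats sheaves of geometric origin in
\cite[\S1.6]{AyoAnab}. The cone in Lemma~\ref{cone} and the induction on affine
spaces are Nori's \cite{Nori}, and were adapted to motives in \cite{Tub,RT}.
Lemma~\ref{retract} and its use for torsion motives are also Nori's \cite{Fak}.
The formal arguments of \S\ref{sec:six} and \S\ref{sec:arc} are shortened
versions of those in \cite{RT,RTgm,BM}. What we add is the construction of
\S\ref{sec:lisse} and the organisation of \S\ref{sec:der}.

We do not revisit the other topics of \cite{RT}: general coefficient rings, the
perverse t-structure (which is glued from the one above), the comparison with
\cite{IM}, and mixed Hodge modules. No result of \cite{RT} is used.

\section*{Notations and conventions}

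Schemes are qcqs, of finite dimension and of characteristic zero. We write
$\DM(X)$ for the $\infty$-category of \'etale motives with $\Z$-coefficients. Its
subcategory $\DMgm(X)$ of \emph{geometric} motives is the thick subcategory
generated by the twists of motives of smooth $X$-schemes of finite presentation.
An object is \emph{constructible} if, on each affine open, it is dualisable along
a finite constructible stratification. A functor on schemes is \emph{finitary} if
it turns cofiltered limits with affine transition maps into colimits.

Mapping spectra are written $\map$, and t-structures are cohomological. We write
$M/n$ for the cone of multiplication by $n$. An object $M$ is \emph{torsion} if
$M\otimes\Q=0$. An \emph{isogeny} in an abelian category is a map whose kernel
and cokernel are killed by a nonzero integer.

We fix a subfield $k\subset\C$. In the body of the paper, schemes are
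$k$-schemes and $\DN(X)$ denotes modules over the pullback $\nscr$ of $\nscr_k$.
Theorem~\ref{basechange} will show that the choice of $k$ does not matter.

\begin{center}
\begin{tabular}{lll}
Betti realisation of $\nscr$-modules & $\omega$ & Construction~\ref{betti}\\
Nori motive of homomorphisms & $h(M,N)$ & Lemma~\ref{hom}\\
Ordinary Nori motives & $\Mord(X)$ & Theorem~\ref{tgeneral}\\
Subquotients of the $\HH^0(\rho P)$ & $\ical(X)$ & Definition~\ref{defI}
\end{tabular}
\end{center}

\section{Preliminaries.}

\subsection{\'Etale motives}

\begin{recoll}
We use the following facts. The references to \cite{RTgm}, which deals only with
\'etale motives, extend results of \cite{CD16} to non-Noetherian schemes.
\begin{enumerate}
\item[(E1)] $\DM$ has the six operations, with localisation, $\A^1$-invariance,
and smooth and proper base change. So do modules over a commutative algebra
pulled back from $k$, and $f^*,f_*,f_!,f^!$ are computed on the underlying
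motives \cite[Theorem 4.6.1, Remark 4.6.2]{AGV}. Geometric motives are preserved
by $\otimes$, $f^*$ and $f_!$, the last for $f$ of finite presentation
\cite[Corollary 3.6]{RTgm}. They are preserved by all six operations for
morphisms of finite type between quasi-excellent schemes
\cite[Corollary 6.2.14]{CD16}.
\item[(E2)] If $P$ is geometric, then
$\map(P,M)\otimes\Q\simeq\map(P,M\otimes\Q)$, and this functor of $M$ preserves
colimits. The functor $\DMgm$ is finitary, and geometric motives are
constructible \cite[\S3]{RTgm}.
\item[(E3)] The monoidal functor $\iota\colon\D(X_\et,\Z)\to\DM(X)$ commutes with
pullbacks and with $f_!$ for $f$ \'etale. It is an equivalence on torsion objects
\cite{AyoEt,CD16}, \cite[Theorem 3.1]{Bac}. If $M$ is constructible, then $M/n$
is a bounded complex with constructible cohomology
\cite[Theorem 3.2, Lemma 3.3]{RTgm}. We identify torsion motives with complexes
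of \'etale sheaves.
\item[(E4)] Over a field, $\DMgm$ is generated as a thick subcategory by the
$f_*\un(m)$ with $f$ smooth and projective, and these objects are dualisable.
This follows from resolution of singularities, see \cite[\S4.4]{CD19}.
\item[(E5)] For $X$ of finite type over a subfield of $\C$, the Betti realisation
$\rB\colon\DM(X)\to\D(X^\an,\Z)$ is symmetric monoidal and preserves colimits. It
is compatible with pullbacks and with extensions of subfields of $\C$, and
$\rB\iota$ is analytification. On geometric motives it commutes with the six
operations \cite{AyoBetti}.
\end{enumerate}
\end{recoll}

\begin{lem}\label{torsgm}
A torsion motive is geometric if and only if it is a bounded complex with
constructible cohomology.
\end{lem}
\begin{proof}
A geometric torsion motive $P$ is killed by some $n\geqslant1$, by (E2). So it is
a retract of $P/n$, and (E3) applies.

For the converse it is enough to treat a constructible torsion sheaf $F$. It
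descends to a scheme of finite type. By localisation and d\'evissage we may assume
that $F$ is locally constant on a connected scheme and killed by a prime $\ell$.
Let $f$ be the finite \'etale cover attached to an $\ell$-Sylow subgroup of the
monodromy group. Its degree is prime to $\ell$, so $F$ is a retract of $f_*f^*F$.
The latter is an iterated extension of copies of $f_*\un/\ell$.
\end{proof}

\subsection{Nori motives}

\begin{recoll}
Let $K$ be a subfield of $\C$. The category $\mcal(K)$ has a faithful exact
forgetful functor to finitely generated abelian groups. In particular it is
Noetherian, so $\D^b(\mcal(K))$ is a full subcategory of $\D(\Ind\mcal(K))$.
\begin{enumerate}
\item[(N1)] The functor $\rho'_K$ is symmetric monoidal, preserves colimits,
sends $\DMgm(K)$ into $\D^b(\mcal(K))$, and lifts $\rB$ along the forgetful
functor. These data are compatible with extensions of subfields of $\C$
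\cite[\S\S6--7]{CG}.
\item[(N2)] Every object of $\mcal(K)$ is a subquotient of some $\HH^0(\rho'_KP)$
with $P$ geometric. Let $\mathcal A$ be an abelian category with a faithful exact
functor to finitely generated abelian groups. Then every cohomological functor
$\DMgm(K)\to\mathcal A$ lifting $\HH^0\rB$ factors through $\HH^0\rho'_K$ by an
exact functor $\mcal(K)\to\mathcal A$ compatible with the forgetful functors.
This functor is unique up to isomorphism \cite[\S10.1]{HMS}.
\end{enumerate}
Hodge theory enters through two statements.
\begin{enumerate}
\item[(H1)] If $f\colon Y\to\Spec K$ is smooth and projective, then
$\HH^i(Y):=\HH^i(\rho'_Kf_*\un)$ is semisimple in $\mcal(K)\otimes\Q$
\cite{Ara}, \cite[\S10.2]{HMS}. The reason is that its polarisation is motivic,
and is nondegenerate on every Hodge substructure.
\item[(H2)] If $f\colon Y\to U$ is a smooth projective morphism of smooth complex
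varieties, the local systems $\mathrm R^if_*\Q$ are semisimple
\cite[Th\'eor\`eme 4.2.6]{Del}.
\end{enumerate}
\end{recoll}

\begin{lem}[Nori]\label{retract}
Let $u\colon\mathcal A\to\mathcal B$ and $v\colon\mathcal B\to\mathcal A$ be
faithful exact functors of abelian categories with $vu\simeq\mathrm{Id}$. If
every object of $\mathcal B$ is a subquotient of some $uA$, then $u$ and $v$ are
equivalences.
\end{lem}
\begin{proof}
Since $v$ is faithful, $u$ is full. Let $B\subset uA$, and view $vB$ as a
subobject of $A$. The subobjects $B$ and $uvB$ of $uA$ have the same image under
$v$, so they are equal. Thus the image of $u$ is stable under subobjects, and
hence under quotients.
\end{proof}

\section{Nori motives over a field.}

In this section we write $\rho'=\rho'_k$.

\subsection{Torsion motives}

\begin{prop}\label{rigid}
The functor $\rho'$ induces an equivalence between geometric torsion motives over
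$k$ and complexes in $\D^b(\mcal(k))$ with finite cohomology. Moreover
$\nbar:=\cone(\un\to\nscr_k)$ satisfies $\nbar\simeq\nbar\otimes\Q$.
\end{prop}
\begin{proof}
Let $\Gamma=\mathrm{Gal}(\bar k/k)$, with $\bar k\subset\C$. The functor
$u=\rho'\iota$ sends finite $\Gamma$-modules to finite Nori motives, without
changing the underlying group. For $P$ geometric, $\Gamma$ acts continuously on
\[\HH^0(\rB P)\otimes\widehat\Z=\lim_n\HH^0(P/n).\]
Apply (N2) to the category of finitely generated groups with a continuous action
of $\Gamma$ on their profinite completion. We obtain a faithful exact functor $v$
from finite Nori motives to finite $\Gamma$-modules, with
$vu\simeq\mathrm{Id}$. A finite subquotient of $H=\HH^0(\rho'P)$ is a subquotient
of $H/nH$ for some $n$, and $H/nH\subset u\HH^0(P/n)$. So $u$ is an equivalence
by Lemma~\ref{retract}.

Let $\mathcal G$ be either $\Ind\mcal(k)$ or the category of discrete
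$\Gamma$-modules. The forgetful functor from $\mathcal G$ to abelian groups is
faithful and exact, and has a right adjoint. This adjoint sends divisible groups
to injective objects. It also sends torsion groups to torsion objects, because
every object of $\mathcal G$ is a union of subobjects that are finitely generated
as groups. Hence every torsion object embeds into a torsion object which is
injective in $\mathcal G$. The groups $\Ext^i_{\mathcal G}$ between torsion
objects are therefore the derived functors of $\Hom$ in the subcategory of torsion
objects. The two torsion subcategories are identified by $\Ind(u)$. So
$\rho'\iota$ is bijective on all $\Ext$ groups between finite $\Gamma$-modules,
which proves the first claim.

For $P$ geometric, $\map(P,\nbar/n)$ is the cone of
$\map(P,\un/n)\to\map(\rho'P,\un/n)$. The first claim gives
$\map(P/n,\nbar/n)=0$. So $n$ acts invertibly on $\map(P,\nbar/n)$, whose
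homotopy groups are killed by $n^2$. Therefore $\nbar/n=0$ for all $n$.
\end{proof}

\subsection{The derived category of Nori motives}

\begin{thm}\label{field}
The functor $M\mapsto\rho'(M)\otimes_{\rho'(\nscr_k)}\un$ is an equivalence
$\DNgm(k)\to\D^b(\mcal(k))$.
\end{thm}
\begin{proof}
Geometric motives $P,P'$ are dualisable, so
\[\map(\rho P,\rho P')=\map(P\otimes P'^\vee,\nscr_k)
=\map(\rho'(P\otimes P'^\vee),\un)=\map(\rho'P,\rho'P').\]
The functor is thus fully faithful. Its image $\mathcal T$ is a thick
subcategory, stable under twists, and it contains the finite Nori motives by
Proposition~\ref{rigid}. Let $\mathcal S$ be the class of Nori motives all of
whose subquotients lie in $\mathcal T$. It is stable under subquotients,
extensions and twists.

We show that $\HH^i(Y)\in\mathcal S$ for $Y$ smooth and projective, by induction
on its pure dimension $d$. If $d>0$, choose a smooth hyperplane section $Z$. By
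the weak Lefschetz theorem, $\HH^i(Y)$ is a subobject of $\HH^i(Z)$ for $i<d$,
and a quotient of $\HH^{i-2}(Z)(-1)$ for $i>d$. So $\HH^i(Y)\in\mathcal S$ for
$i\neq d$. The whole complex $\rho'f_*\un$ lies in $\mathcal T$, hence so does
$\HH^d(Y)$. Let $W\subset\HH^d(Y)$. By (H1) there is a subobject $W'$ such that
$W\oplus W'\to\HH^d(Y)$ is an isogeny. Then $W\oplus W'\in\mathcal T$, so
$W\in\mathcal T$. It follows that $\HH^d(Y)\in\mathcal S$.

The complexes with cohomology in $\mathcal S$ form a thick subcategory. By (E4)
it contains $\rho'P$ for every geometric $P$. So $\mathcal S=\mcal(k)$ by (N2).
\end{proof}

From now on we identify these two categories.

\section{Relative Nori motives.}

\subsection{The six operations and continuity}\label{sec:six}

Since $\nbar$ is rational, $T\to T\otimes\nscr$ is an equivalence for every
torsion motive $T$. So $\rho$ is an equivalence on torsion objects. By
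adjunction, the first assertion of (E2) holds for the objects of $\DNgm(X)$. It
follows that Lemma~\ref{torsgm} holds in $\DN(X)$ as well. We will regard bounded
constructible complexes of torsion \'etale sheaves as objects of $\DNgm(X)$.

\begin{prop}\label{six}
Part \emph{(2)} of the Main Theorem holds.
\end{prop}
\begin{proof}
The operations exist by (E1), and $\rho$ commutes with $f^*$, $f_!$ and $\otimes$
by construction. Let $G$ be one of $f_*$, $f^!$ and $\iHom(P,-)$. Its left adjoint
is $\DM(k)$-linear and preserves geometric motives. By (E2), the functor
$G(-)\otimes\Q\simeq G(-\otimes\Q)$ preserves colimits. For $A\in\DM(k)$, consider
the map
\[G(M)\otimes A\to G(M\otimes A).\]
It is an equivalence when $A$ is dualisable. By (E4) and passage to colimits, it
is an equivalence when $A$ is rational. The cases $A=\un$ and $A=\nbar$ give the
case $A=\nscr_k$, which says that $\rho$ commutes with $G$. The stability of
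$\DNgm$ under the operations now follows from that of $\DMgm$.

Let $X=\lim X_\alpha$, and let $P,P'$ be geometric over some $X_\alpha$. The map
\[\colim_\alpha\map_{X_\alpha}(P,P'\otimes A)\to\map_X(P,P'\otimes A)\]
is an equivalence for $A\in\DMgm(k)$, by (E2). As before, it is then an
equivalence for $A$ rational, and so for $A=\nscr_k$. Thus
$\colim\DNgm(X_\alpha)\to\DNgm(X)$ is fully faithful. Its image is thick and
contains the generators, so it is an equivalence.

Geometric objects are constructible by (E2). For the converse we may assume, by
localisation, that $M$ is dualisable. Then $\map(M,-)=\map(\un,M^\vee\otimes-)$
has the properties stated in (E2). So $M\otimes\Q$ is compact among rational
objects, and is a retract of $M'\otimes\Q$ with $M'$ geometric. After clearing
denominators, $c\cdot\mathrm{Id}_M$ factors through $M'$ for some $c\geqslant1$.
The object $M/c$ is a dualisable complex of \'etale $\Z/c$-modules, so it is
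geometric by (E3) and Lemma~\ref{torsgm}. In the Verdier quotient of $\DN(X)$ by
$\DNgm(X)$, multiplication by $c$ on $M$ is therefore both zero and invertible.
Hence $M$ is geometric.
\end{proof}

\begin{rem}
The maps $G(M)\otimes\nscr\to G(M\otimes\nscr)$ only involve underlying motives.
So the compatibility of $\rho$ with the operations holds with coefficients in any
commutative ring.
\end{rem}

\subsection{The Betti realisation}

\begin{constr}\label{betti}
The counit $\rho'_k(\nscr_k)\to\un$ gives a map of algebras $\rB(\nscr_k)\to\Z$.
For $X$ of finite type over a field $K$ with $k\subset K\subset\C$, put
\[\omega\colon\DN(X)\to\D(X^\an,\Z),\qquad
\omega M=\rB(M)\otimes_{\rB(\nscr)}\Z.\]
This functor is symmetric monoidal and compatible with pullbacks, and
$\omega\rho\simeq\rB$. On $\DNgm(k)$ it is the forgetful functor of Nori motives.
On $\DNgm$ it commutes with the six operations: the exchange maps are
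equivalences on the generators $\rho P$, by (E5) and Proposition~\ref{six}.
\end{constr}

Let $X$ be of finite type over $k$ and let $M\in\DNgm(X)$. Since $M$ is
constructible, $\omega M$ is a bounded complex, constructible along a
stratification defined over $k$. We write $M\leqslant a$ or $M\geqslant a$ when
$\omega M$ lies in these degrees. If both hold, we say that $M$ \emph{lies in
degree} $a$. A torsion object has the same amplitude as a complex of \'etale
sheaves. For $V\in\mcal(k)$, we write $V\otimes M$ for the tensor product of $M$
with the pullback of $V$.

\begin{lem}\label{hom}
Let $X$ be of finite type over $k$. Let $M\leqslant0$ and $N\geqslant0$ be
objects of $\DNgm(X)$.
\begin{enumerate}
\item There is a Nori motive $h(M,N)\in\mcal(k)$ with underlying group
$\Hom(\HH^0\omega M,\HH^0\omega N)$, such that
$\Hom(V\otimes M,N)=\Hom_{\mcal(k)}(V,h(M,N))$ for all $V\in\mcal(k)$.
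\item The map $\Hom(M,N)\to\Hom(\HH^0\omega M,\HH^0\omega N)$ is injective. Its
cokernel is torsion-free if $\HH^0\omega N$ is torsion-free.
\item If $N\geqslant1$, then $\Hom(M,N)=0$. In particular $\omega$ is
conservative on $\DNgm(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p\colon X\to\Spec k$ be the structure map. The object $p_*\iHom(M,N)$ lies in
$\D^b(\mcal(k))$. Its underlying complex $\mathrm{RHom}(\omega M,\omega N)$ is in
degrees $\geqslant0$. Let $h=h(M,N)$ be its $\HH^0$. Then (1) follows by
adjunction.

Taking $V=\un$ gives the injectivity in (2), as the forgetful functor is
faithful. Suppose that $h$ is torsion-free and that $x\colon\un\to h$ has an
underlying element divisible by $c$. Then the composite $\un\to h/ch$ is zero, so
$x$ factors through $ch\simeq h$. This proves (2), and (3) follows from it.
\end{proof}

We call $M$ \emph{lisse} if the cohomology sheaves of $\omega M$ are locally
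constant. A lisse object is dualisable, because the map
$\iHom(M,\un)\otimes M\to\iHom(M,M)$ becomes an equivalence under $\omega$.

\section{The ordinary t-structure.}

\subsection{Truncating lisse motives}\label{sec:lisse}

Let $U$ be a smooth connected $k$-scheme of finite type. All objects in this
subsection are lisse objects of $\DNgm(U)$. The first two lemmas take care of the
integral structure.

\begin{lem}\label{peeltors}
If $M\geqslant0$, there is a map $F\to M$, with $F$ in degree $0$, which realises
the inclusion of the torsion subsheaf of $\HH^0\omega M$.
\end{lem}
\begin{proof}
Let $n$ kill that subsheaf. The complex of \'etale sheaves $M/n$ lies in degrees
$\geqslant-1$. Take $F=\HH^{-1}(M/n)$, with the map given by
$F[1]\to M/n\to M[1]$.
\end{proof}

\begin{lem}\label{split}
Let $T$ lie in degree $0$, with $\omega T$ torsion-free. Let $\varphi$ be an
endomorphism of $T$ with $\varphi^2=c\varphi$ for an integer $c\geqslant1$. Then
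the inclusion $\varphi(\omega T)\subset\omega T$ is the realisation of a map
$S'\to T$.
\end{lem}
\begin{proof}
The object $T/c$ is an \'etale sheaf. Let $F$ be the cokernel of $\varphi$ on this
sheaf, and let $T'$ be the fibre of $T\to F$. Then
\[\omega T'=c\,\omega T+\varphi(\omega T)\subset\omega T.\]
This subsheaf is stable under the rational idempotent $e=\varphi/c$, and
$e(\omega T')=\varphi(\omega T)$. The map $\varphi$ lifts to a map $T\to T'$, so
$ce$ comes from an endomorphism of $T'$. By Lemma~\ref{hom}(2), $e$ itself comes
from an endomorphism of $T'$, and that endomorphism is idempotent. Let $S'$ be the
corresponding direct factor of $T'$.
\end{proof}

\begin{defi}
An object $S$ is \emph{elementary} if it lies in degree $0$, the local system
$\omega S$ is torsion-free, and $\omega S_\Q:=\omega S\otimes\Q$ is semisimple. A
local system of $\Q$-vector spaces on $U^\an$ is \emph{reachable} if each of its
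simple subquotients occurs in $\omega S_\Q$ for some elementary $S$.
\end{defi}

Reachable local systems are stable under subquotients, extensions and duals. Both
notions are preserved by restriction to a dense open subset, since its inclusion
is surjective on the fundamental groups of the components.

\begin{prop}\label{peel}
Let $S$ be elementary. Let $M\geqslant0$, with $\HH^0\omega M$ torsion-free. There
is a map $S'\to M$, with $S'$ in degree $0$, such that
$\omega S'\to\HH^0\omega M$ is injective and $\omega S'_\Q$ is the sum of the
images of all maps $\omega S_\Q\to\HH^0\omega M_\Q$.
\end{prop}
\begin{proof}
Consider the torsion-free Nori motives $V=h(S,M)$ and $E=h(S,S)$. By
Lemma~\ref{hom}(1) there are evaluation maps $V\otimes S\to M$ and
$E\otimes S\to S$. They induce morphisms $V\otimes E\to V$ and $E\otimes E\to E$
in $\mcal(k)$, which lift the composition of maps of local systems.

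As $E$ is dualisable, the trace form $t(a,b)=\mathrm{Tr}(x\mapsto abx)$ is a
morphism $E\to E^\vee$ in $\mcal(k)$. The algebra $E_\Q=\End(\omega S_\Q)$ is
semisimple of characteristic zero, so $t$ is an isogeny. Choose $c\geqslant1$
killing its cokernel. Then $c\,t^{-1}$ is a morphism $\un\to E\otimes E$. Its
underlying element is $c\sum a_i\otimes b_i$, where $(a_i)$ and $(b_i)$ are bases
of $E_\Q$ that are dual for $t$. The relations $t(xa,b)=t(a,bx)$ and
$\sum t(xa_i,b_i)=t(x,1)$ give
\[\sum xa_i\otimes b_i=\sum a_i\otimes b_ix\quad(x\in E_\Q),
\qquad\qquad\sum a_ib_i=1.\]

Put $T=V\otimes S$, and let $\varphi$ be the composite
\[T\to V\otimes E\otimes E\otimes S\to T.\]
On $\omega T_\Q$ it acts as $ce$, where $e(v\otimes s)=\sum va_i\otimes b_is$. The
first identity shows that $e$ factors through the projection
\[q\colon V_\Q\otimes_\Q\omega S_\Q\to V_\Q\otimes_{E_\Q}\omega S_\Q,\]
and the second shows that $qe=q$. So $e$ is idempotent, and $q$ maps the image of
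$e$ isomorphically onto $V_\Q\otimes_{E_\Q}\omega S_\Q$. By Lemma~\ref{hom}(2) we
have $\varphi^2=c\varphi$. Let $S'\to T$ be given by Lemma~\ref{split}.

Since $\omega S_\Q$ is semisimple, evaluation identifies
$V_\Q\otimes_{E_\Q}\omega S_\Q$ with the sum of the images of all maps
$\omega S_\Q\to\HH^0\omega M_\Q$. So $S'\to T\to M$ has the required properties
rationally. It is injective on $\HH^0$ because $\omega S'$ is torsion-free.
\end{proof}

\begin{cor}\label{trunc}
Assume that $\HH^j\omega M_\Q$ is reachable for all $j\leqslant a$. Then there is
an exact triangle $M'\to M\to M''$ of lisse objects with $M'\leqslant a$ and
$M''\geqslant a+1$. There is also a map $M''\to M'''$ whose only effect on
cohomology is to kill the torsion of $\HH^{a+1}\omega M''$.
\end{cor}
\begin{proof}
Let $b$ be the lowest degree in which $\omega M$ has cohomology, and suppose that
$b\leqslant a$. Suppose that a map to $M$ from an object in degree $b$ is
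injective on $\HH^b$. Passing to its cone replaces $\HH^b\omega M$ by a quotient
and leaves the other cohomology sheaves unchanged.

With Lemma~\ref{peeltors} we make $\HH^b\omega M$ torsion-free in this way. If it
is still nonzero, then $\HH^b\omega M_\Q$ has a simple subsystem, and this
subsystem is a quotient of $\omega S_\Q$ for an elementary $S$.
Proposition~\ref{peel} then lowers the sum of the ranks of $\HH^b\omega M$ on the
components of $U^\an$.

After finitely many such steps we reach a map $M\to M''$ with $M''\geqslant a+1$.
Its fibre $M'$ is an iterated extension of objects in degrees $\leqslant a$. The
last assertion is Lemma~\ref{peeltors}.
\end{proof}

\begin{prop}\label{reach}
Let $f\colon Y\to U$ be smooth and projective. After shrinking $U$, all the local
systems $L_i=\mathrm R^if^\an_*\Q$ are reachable.
\end{prop}
\begin{proof}
We may assume that $f$ has pure relative dimension $d$, and we argue by induction
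on $d$. If $d>0$, shrink $U$ so that $Y$ has a hyperplane section which is smooth
over $U$. By the weak Lefschetz theorem and the induction hypothesis, we may
assume that $L_i$ is reachable for $i<d$. Poincar\'e duality gives
$L_i^\vee\simeq L_{2d-i}$, so $L_i$ is also reachable for $i>d$.

Apply Corollary~\ref{trunc} to $f_*\un$ with $a=d-1$. We get $N\geqslant d$ with
$\HH^d\omega N$ torsion-free and $\HH^i\omega N_\Q=L_i$ for $i\geqslant d$. Then
$N^\vee\leqslant-d$. Its rational cohomology in degree $-i$ is $L_i^\vee$ for
$i\geqslant d$, and this is reachable for $i>d$. Apply Corollary~\ref{trunc} to
$N^\vee$ with $a=-d-1$. We get an object $S[d]$, where $S$ lies in degree $0$,
$\omega S$ is torsion-free, and $\omega S_\Q=L_d^\vee\simeq L_d$. By (H2) the
object $S$ is elementary, so $L_d$ is reachable.
\end{proof}

\subsection{Existence of the t-structure}

\begin{thm}\label{tfinite}
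Let $X$ be of finite type over $k$. The conditions $M\leqslant0$ and
$M\geqslant0$ define a bounded t-structure on $\DNgm(X)$.
\end{thm}
\begin{proof}
Orthogonality is Lemma~\ref{hom}(3). We construct a truncation triangle for $M$ by
Noetherian induction, and we may assume that $X$ is reduced and nonempty.

By (E4) at a generic point and continuity, there is a nonempty smooth connected
open $j\colon U\to X$ such that $j^*M$ lies in the thick subcategory generated by
finitely many objects $f_*\un(m)$, with $f$ smooth and projective over $U$. The
lisse objects with reachable rational cohomology form a thick subcategory. By
Proposition~\ref{reach} it contains $j^*M$ after shrinking $U$.
Corollary~\ref{trunc} then gives a triangle $A\to j^*M\to B$ with $A\leqslant0$
and $B\geqslant1$.

Let $i$ be the closed complement of $j$, and put $M_1=\cone(j_!A\to M)$. The fibre
of $M_1\to j_*B$ has the form $i_*C$ with $C$ geometric. By induction there is a
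triangle $C'\to C\to C''$ with $C'\leqslant0$ and $C''\geqslant1$. Put
$M''=\cone(i_*C'\to M_1)$. It is an extension of $j_*B$ by $i_*C''$, so
$M''\geqslant1$. The fibre of $M\to M''$ is an extension of $i_*C'$ by $j_!A$, so
it is $\leqslant0$.
\end{proof}

For any $X$, the \emph{$\ell$-adic realisation} of $M\in\DNgm(X)$ is the system
$R_\ell M=(M/\ell^n)_n$. It is a constructible complex of $\Z_\ell$-sheaves
\cite{HRS}, and its amplitude is read on the geometric stalks
$\lim_n(M/\ell^n)_x$.

\begin{thm}\label{tgeneral}
For every $k$-scheme $X$, there is a unique t-structure on $\DNgm(X)$ for which
all the $R_\ell$ are t-exact. It is bounded, and pullbacks are t-exact. The
$R_\ell$ are jointly conservative. This t-structure is the restriction of a
t-structure on $\DN(X)$. We denote its heart by $\Mord(X)$.
\end{thm}
\begin{proof}
Write $X=\lim X_\alpha$ with $X_\alpha$ of finite type over $k$. Pullbacks are
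t-exact for the t-structures of Theorem~\ref{tfinite}. So these induce a bounded
t-structure on the filtered colimit $\DNgm(X)$.

Let $M$ be the pullback of $M_\alpha$. Stratify $X_\alpha$ by connected
$k$-schemes on which $M_\alpha$ is dualisable. On one stratum, all geometric
stalks of $R_\ell M_\alpha$ are isomorphic to $(\omega M_\alpha)_y\otimes\Z_\ell$,
for any complex point $y$ of that stratum. So $R_\ell$ is t-exact.

Suppose that $R_\ell M=0$ for all $\ell$. Then $X$ maps into the union of the
strata on which $\omega M_\alpha$ vanishes. This set is constructible, so some
$X_\beta$ maps into it too. Then $M_\beta=0$ by Lemma~\ref{hom}(3), and $M=0$.

Thus the amplitude of $M$ is determined by the $R_\ell M$. This gives uniqueness
and the t-exactness of pullbacks. Finally, $\DNgm(X)^{\leqslant0}$ generates a
t-structure on $\DN(X)$ by \cite[Proposition 1.4.4.11]{HA}. The objects of
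$\DNgm(X)^{\geqslant1}$ are right orthogonal to the generators, so this
t-structure restricts to the given one.
\end{proof}

\section{The derived category of ordinary Nori motives.}\label{sec:der}

\subsection{Subquotients of \'etale motives}

\begin{defi}\label{defI}
Let $\ical(X)\subset\Mord(X)$ be the full abelian subcategory of subquotients of
objects $\HH^0(\rho P)$, with $P\in\DMgm(X)$. Suppose that $X$ is of finite type
over $k$. An open $U\subset X$ is \emph{adapted} to $A\in\ical(X)$ if
$A|_U=A_2/A_1$ for some $A_1\subset A_2\subset\HH^0(\rho P)$ on $U$, with $A_1$,
$A_2$ and $\rho P$ lisse.
\end{defi}

Every object of $\ical(X)$ has a dense adapted open. In the next two lemmas all
schemes are of finite type over $k$.

\begin{lem}\label{stable}
The categories $\ical$ contain the torsion objects of $\Mord$. They are stable
under pullbacks, and under $f_!$ for $f$ finite or an open immersion. If $X$ is
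adapted to a torsion-free object $L\in\ical(X)$, then $L\otimes-$ and
$L^\vee\otimes-$ are t-exact and preserve $\ical(X)$.
\end{lem}
\begin{proof}
Torsion objects come from $\DMgm$ by Lemma~\ref{torsgm}. The functors $f^*$ and
$f_!$ in question are t-exact and commute with $\rho$, so they preserve $\ical$.

If $A\to B$ is an isogeny, then $A$ embeds into $B\oplus A/nA$ for a suitable $n$.
So membership in $\ical(X)$ depends only on the isomorphism class in
$\Mord(X)\otimes\Q$. In this category the tensor product is exact and satisfies
the K\"unneth formula. On lisse objects, duality is exact and commutes with
$\HH^0$. All of this can be checked after applying $\omega$.

Let $L$ and $A$ be subquotients of $\HH^0(\rho P)$ and $\HH^0(\rho P')$, the first
one as in the definition of an adapted open. Up to isogeny, $L\otimes A$ is then a
subquotient of $\HH^0\rho(P\otimes P')$, and $L^\vee\otimes A$ is a subquotient of
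$\HH^0\rho(\iHom(P,\un)\otimes P')$. The two functors are t-exact because
$\omega L$ has free stalks.
\end{proof}

\begin{lem}\label{cone}
Let $\pi\colon\A^n\to\A^{n-1}$ be a linear projection, and let $V\subset\A^n$ be a
nonempty hypersurface which is finite over $\A^{n-1}$. Assume that the complement
$j\colon U\to\A^n$ of $V$ is adapted to $N\in\ical(\A^n)$. Then there is a
monomorphism $N\to\widetilde N$ in $\ical(\A^n)$ such that $\pi_*\widetilde N$
belongs to $\ical(\A^{n-1})$.
\end{lem}
\begin{proof}
Let $F$ be the extension by zero of a local system on $U^\an$. We recall from
\cite[Proposition 2.2]{Nori} why $\mathrm R^q\pi_*F=0$ for $q\neq1$. Over a small
ball $B$, the set $V^\an$ is contained in $B\times\{|t|<R\}$ for some $R$. Outside
this region $F$ is locally constant, so restriction to $B\times\{|t|\leqslant R\}$
does not change the cohomology. By proper base change, the stalks of
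$\mathrm R^q\pi_*F$ are thus the groups $\HH^q$ of the fibres. They vanish for
$q\geqslant2$ because the fibre is an affine curve. They vanish for $q=0$ because
$V$ meets every fibre.

Consider the exact functor
\[C(M)=\cone(\pi^*\pi_*M\to M).\]
It commutes with $\rho$, and $\pi_*C(M)=0$ by $\A^1$-invariance. Let $\mathcal D$
be the category of objects $j_!M$ with $M$ lisse; it is stable under truncations.
By the vanishing above, $C$ is t-exact on $\mathcal D$, and $M\to C(M)$ is a
monomorphism for $M$ in the heart of $\mathcal D$.

Put $N'=j_!j^*N$. It is a subquotient of some $\HH^0(\rho j_!P)$ within
$\mathcal D$. Hence $C(N')$ is a subquotient of $\HH^0(\rho\,C(j_!P))$, and lies in
$\ical(\A^n)$. Let $\widetilde N$ be the pushout of $N\leftarrow N'\to C(N')$. It
lies in $\ical(\A^n)$, contains $N$, and is an extension of $N/N'$ by $C(N')$. So
$\pi_*\widetilde N=\pi_*(N/N')$. This belongs to $\ical(\A^{n-1})$ because $N/N'$
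is supported on $V$, which is finite over $\A^{n-1}$.
\end{proof}

\subsection{The derived category of the heart}

The inclusion of $\ical(X)$ extends to an exact functor
$\D^b(\ical(X))\to\DNgm(X)$, by \cite[Corollary 7.4.12]{BCKW}.

\begin{thm}\label{derived}
For every $k$-scheme $X$ we have $\ical(X)=\Mord(X)$, and the functor
$\D^b(\Mord(X))\to\DNgm(X)$ is an equivalence.
\end{thm}
\begin{proof}
Let $M,N\in\ical(X)$. Call a map $\alpha\colon M\to N[i]$ a \emph{Yoneda class} if
it is in the image of $\Ext^i_{\ical(X)}(M,N)$. We claim that every $\alpha$ is a
Yoneda class. By continuity, it is enough to prove this for $X$ of finite type
over $k$. The claim is clear for $i\leqslant0$. Fix $i\geqslant1$, and assume the
claim in degrees $<i$ for all such $X$.

\underline{Step 1:} Formal reductions. A Yoneda class is killed by a monomorphism
$N\to\widetilde N$ of $\ical(X)$. Conversely, if $\alpha$ is killed by such a
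monomorphism, then it factors through the boundary map
$(\widetilde N/N)[i-1]\to N[i]$, so it is a Yoneda class by induction. The same
holds for epimorphisms $\widetilde M\to M$. Hence $\alpha$ is a Yoneda class as
soon as it becomes one after composition with a monomorphism or an epimorphism.

Say that $M$ is \emph{admissible} if all maps $M\to N[i]$ with $N\in\ical(X)$ are
Yoneda classes. We note three properties.
\begin{enumerate}
\item[(a)] Quotients of admissible objects are admissible, by the above.
\item[(b)] Let $0\to M'\to M\to M''\to0$ be exact in $\ical(X)$, with $M'$ and
$M''$ admissible. Then $M$ is admissible. Indeed, after enlarging $N$ we may assume
that $\alpha$ vanishes on $M'$, and then $\alpha$ factors through $M''$.
\item[(c)] Let $(F,G)$ be a pair of adjoint t-exact functors, both preserving
$\ical$. Then $F$ preserves admissible objects. Indeed, a map $FM\to N[i]$ is the
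composite of the counit with the image under $F$ of a map $M\to GN[i]$.
\end{enumerate}
By Lemma~\ref{stable}, property (c) applies to $f^*$ for $f$ finite, to $f_!$ for
$f$ an open immersion or finite \'etale, and to $L\otimes-$ for $L$ as in that
lemma.

We now prove, by induction on $n$, that all objects are admissible when
$\dim X\leqslant n$.

\underline{Step 2:} It is enough to treat $X=\A^n$. By (a) and (c) we may assume
that $X$ is affine, since $M$ is a quotient of the sum of the $j_!j^*M$ over a
finite affine open cover. There is then a finite morphism $f\colon X\to\A^n$, and
$M$ is a quotient of $f^*f_*M$. So (a) and (c) apply again. The case of $\A^0$ is
Theorem~\ref{field} together with (N2). We assume from now on that $n\geqslant1$.

\underline{Step 3:} An object $M\in\ical(\A^n)$ is admissible if $M=\un$, or if
$M$ is supported on a hypersurface $W$. Let $\alpha\colon M\to N[i]$. Choose a
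nonempty hypersurface $V$ whose complement is adapted to $N$, with $V\supset W$ in
the second case. Choose a linear projection $\pi$ which is finite on $V$. Then $M$
is a quotient of $\pi^*M_0$, where $M_0\in\ical(\A^{n-1})$ is $\un$ or $\pi_*M$
respectively. Let $N\to\widetilde N$ be given by Lemma~\ref{cone}. The composite
\[\pi^*M_0\to M\to N[i]\to\widetilde N[i]\]
is adjoint to a map $\beta\colon M_0\to\pi_*\widetilde N[i]$, which is a Yoneda
class by induction on $n$. The composite is $\pi^*\beta$ followed by the counit,
so it is a Yoneda class. By Step 1, so is $\alpha$.

\underline{Step 4:} Every $M\in\ical(\A^n)$ is admissible. First, $\un$ is
admissible on every affine scheme of dimension $\leqslant n$. This follows from
Step 3 and (c), applied to a finite morphism to $\A^n$.

Let $j\colon U\to\A^n$ be the complement of a hypersurface, adapted to $M$, and
put $L=j^*M$. The torsion subobject $L_{\mathrm{tors}}$ is a locally constant
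\'etale sheaf. So it is a quotient of a finite sum of copies of $f_!\un$, with $f$
a finite \'etale cover of $U$, and it is admissible by (a) and (c). The quotient
$L/L_{\mathrm{tors}}=(L/L_{\mathrm{tors}})\otimes\un$ is admissible by (c). Hence
$L$ and $j_!L$ are admissible, by (b) and (c). The quotient $M/j_!L$ is admissible
by Step 3, so $M$ is admissible by (b). The claim is proved.

\underline{Step 5:} Conclusion. Let $X$ be arbitrary. The maps
$\Ext^i_{\ical(X)}(M,N)\to\Hom(M,N[i])$ are surjective, and bijective for
$i\leqslant0$. We check injectivity by induction on $i$. A class in the kernel is
the boundary of some $\beta\in\Ext^{i-1}(M,\widetilde N/N)$, for a monomorphism
$N\to\widetilde N$. As the class dies in $\DNgm(X)$, the element $\beta$ lifts to
$\Hom(M,\widetilde N[i-1])=\Ext^{i-1}(M,\widetilde N)$. So the class is zero.

Thus $\D^b(\ical(X))\to\DNgm(X)$ is fully faithful. The case $i=1$ shows that
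$\ical(X)$ is stable under extensions in $\Mord(X)$. The objects with cohomology in
$\ical(X)$ therefore form a thick subcategory of $\DNgm(X)$. It contains all the
$\rho P$, so it is everything. Both assertions follow.
\end{proof}

\subsection{Change of base field}

\begin{thm}\label{basechange}
Let $k\subset K\subset\C$. The map $(\nscr_k)|_K\to\nscr_K$ given by \emph{(N1)}
is an equivalence.
\end{thm}
\begin{proof}
Recall that $\DN(K)$ denotes modules over $(\nscr_k)|_K$. Extension of scalars to
$\nscr_K$, followed by Theorem~\ref{field} for $K$, gives a functor
\[v\colon\DNgm(K)\to\D^b(\mcal(K))\]
with $v\rho\simeq\rho'_K$. Its composite with the forgetful functor is $\omega$.

The functor $\omega$ is t-exact on $\DNgm(K)$: on a model of finite type over $k$,
it is the Betti stalk at a complex point. It is also conservative. Indeed
$\omega M=0$ forces $M/\ell^n=0$ for all $\ell$ and $n$, and
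Theorem~\ref{tgeneral} applies. So $v$ is t-exact, and both $v$ and $\omega$ are
faithful on the heart.

Apply (N2) to the cohomological functor $\HH^0\rho\colon\DMgm(K)\to\Mord(K)$. We
get a faithful exact functor $u\colon\mcal(K)\to\Mord(K)$ with
$u\HH^0\rho'_K\simeq\HH^0\rho$. The uniqueness in (N2) gives
$vu\simeq\mathrm{Id}$. Since $\Mord(K)=\ical(K)$, Lemma~\ref{retract} shows that
$v$ is an equivalence on hearts. Both sides are the bounded derived categories of
their hearts, so $v$ is an equivalence. Hence, for $P\in\DMgm(K)$, the map
\[\map(P,(\nscr_k)|_K)=\map(\rho P,\un)\to\map(\rho'_KP,\un)=\map(P,\nscr_K)\]
is an equivalence. These $P$ generate $\DM(K)$.
\end{proof}

\subsection{Arc-descent}\label{sec:arc}

In this subsection $k=\Q$. We use two further results.
\begin{enumerate}
\item[(A1)] A finitary $v$-sheaf of $r$-categories on all qcqs $\Q$-schemes is an
arc-sheaf if it sends the square
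\[\begin{array}{ccc}
W=\Spec\kappa(\mathfrak p)&\longrightarrow&Y=\Spec V_{\mathfrak p}\\
\downarrow&&\downarrow\\
Z=\Spec V/\mathfrak p&\longrightarrow&X=\Spec V
\end{array}\]
to a cartesian square, for every absolutely integrally closed valuation ring $V$
of finite rank and every prime $\mathfrak p$
\cite[Theorem 4.1, Lemma 2.22]{BM}.
\item[(A2)] The functor $\DM$ sends these squares to cartesian squares. This is a
case of Milnor excision \cite[Theorem 5.6]{EHIK}, which applies because all the
residue fields are algebraically closed.
\end{enumerate}

\begin{thm}\label{arc}
For every arc-hypercover $X_\bullet\to X$ of qcqs $\Q$-schemes of finite
dimension, the functor $\DNgm(X)\to\lim_\Delta\DNgm(X_\bullet)$ is an equivalence.
\end{thm}
\begin{proof}
Put $F_m=\DNgm^{[-m,m]}$. Pullbacks are t-exact, so the limit is the union of the
$\lim F_m(X_\bullet)$. The functor $F_m$ is finitary and takes values in
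$(2m+1)$-categories. Extend it by continuity to all qcqs $\Q$-schemes. A sheaf
with such values is a hypersheaf, so it is enough to check the hypotheses of (A1).
By Theorem~\ref{tgeneral}, pullback along a surjection is conservative and detects
amplitude.

\underline{Step 1:} $v$-descent. Totalisations of $(2m+1)$-categories commute with
filtered colimits. As in \cite[Proposition 5.11]{BM}, Rydh's approximation and
refinement theorems \cite[Theorems 6.4 and 3.12]{Ryd} reduce us to a morphism $f$
of schemes of finite type over $\Q$ which is an open cover or a proper surjection.
On $F_m$ the functor $f^*$ is conservative. It preserves finite limits, and hence
totalisations, since the categories are truncated. Its right adjoint is
$\tau^{\leqslant m}f_*$. This adjoint commutes with the pullbacks in the \v Cech
nerve, by smooth or proper base change. Descent follows from the Beck--Chevalley
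criterion \cite[Corollary 4.7.5.3]{HA}.

\underline{Step 2:} Excision. With the notation of (A1), consider
\[\Phi\colon\DNgm(X)\to\DNgm(Z)\times_{\DNgm(W)}\DNgm(Y).\]
We have $\map(\rho P,N)=\map_{\DM}(P,N)$, so $\Phi$ is fully faithful by (A2). Let
$i\colon Z\to X$ be the inclusion and let $j\colon U\to X$ be its complement. Note
that $U=Y\setminus W$. An object $(M_Z,M_Y)$ of the target is an extension of
$\Phi(i_*M_Z)$ by $\Phi(j_!(M_Y|_U))$. So $\Phi$ is an equivalence. It restricts to
an equivalence on $F_m$, because $Z\sqcup Y\to X$ is surjective.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Theorems~\ref{field} and~\ref{basechange}. Parts (2), (4)
and (5) are Proposition~\ref{six}, Theorem~\ref{derived} and Theorem~\ref{arc},
for $k=\Q$. Part (3) is Theorem~\ref{tgeneral} for $k=\Q$, except for the
assertion on the Betti realisation.

Let $X$ be of finite type over a subfield $k$ of $\C$. By
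Theorem~\ref{basechange}, the categories $\DNgm(X)$ built from $\nscr_\Q$ and from
$\nscr_k$ agree. So do their t-structures, which are determined by the $R_\ell$.
The remaining assertion is then Theorem~\ref{tfinite} together with
Lemma~\ref{hom}(3).
\end{proof}

\end{document}
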